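\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\preset}[1]{{}^{\bullet}#1}
\newcommand{\postset}[1]{#1^{\bullet}}
\newcommand{\supp}[1]{\|#1\|}
\newcommand{\CT}{\mathit{CT}}
\newcommand{\pin}{\mathit{in}}
\newcommand{\pout}{\mathit{out}}
\newcommand{\pwait}{\mathit{wait}}
\newcommand{\pready}{\mathit{ready}}
\newcommand{\tdelay}{\mathit{delay}}
\newcommand{\trelease}{\mathit{release}}
\newcommand{\tjoin}{\mathit{join}}

\begin{document}

\pagestyle{headings}

\title{A short proof that the concurrency threshold of sound free-choice
workflow nets is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A short proof that the concurrency threshold is NP-complete}
\institute{}

\maketitle

\begin{abstract}
The concurrency threshold of a workflow net is the largest number of tasks that
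can be active at once. Meyer, Esparza and V\"olzer showed that deciding whether
it reaches a given bound is NP-complete for sound free-choice nets. Their proof
of membership in NP rests on the Shortest Sequence Theorem, and through it on
the structure theory of live and bounded free-choice systems.

We give a short proof that starts from the definitions. For membership, we show
that a greedy firing rule turns a solution of the marking equation, together
with a suitable order of the transitions, into a firing sequence. For hardness,
we remove the weights from the original reduction and compute the threshold of
the resulting net exactly. The only external result we use is the NP-hardness of
Maximum Independent Set.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A \emph{free-choice workflow net} describes a process built from tasks, choices,
and parallel branches. Such nets are the Petri net counterpart of the workflow
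graphs used in business process modeling~\cite{FFV15}. A net is \emph{sound} if,
roughly speaking, every execution can be completed and no part of the net is
useless.

The \emph{concurrency threshold}, introduced in~\cite{BVT16}, is the largest
number of tasks that can be active simultaneously. With that many workers, no
task ever has to wait for one. For example, a workflow that chooses between
three parallel tasks and five sequential ones has threshold three. In general
the choices cannot be optimized one at a time, because a join may need tokens
from several of them. Answering a question of~\cite{BVT16}, Meyer, Esparza and
V\"olzer~\cite{MEV18} proved that deciding whether the threshold is at least $k$
is NP-complete for sound free-choice nets, and already NP-hard for acyclic ones.
We give a simpler proof of this theorem.

The deeper half is membership in NP, since a net with loops may have
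exponentially many reachable markings and arbitrarily long firing sequences.
The proof in~\cite{MEV18} closes the net into a live and bounded
system~\cite{Aalst97}, and then invokes the Shortest Sequence Theorem of Desel
and Esparza~\cite{DE95a,DE95b}. That theorem in turn depends on the decomposition
into S-components, on conflict orders, and on a separate bound for conflict-free
sequences. Alternatively, one can guess a marking and apply a polynomial
reachability test~\cite{DE93,Yamaguchi14}, which again relies on structure
theory. The recent test of~\cite{PSA26} is limited to acyclic nets.

We observe that no short firing sequence is needed. It suffices to record, in
binary, how often each transition fires, and in which order the transitions fire
for the last time. A greedy rule rebuilds a firing sequence from this record.
Its correctness follows from one count of tokens and one consequence of
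soundness: a token can be steered along a path of our choice. The same steering
lemma shows that the net is 1-safe, so we need not cite that fact either.

The ingredients have predecessors. Reachability criteria that combine the
marking equation with a condition on traps, and their use as NP certificates,
are known for free-choice systems~\cite{DE93,YHM01,EsparzaNotes}.
Proposition~\ref{prop:certificate} is a criterion of this kind, with an order in
place of the traps; our contribution is its direct proof. Saving the last exit
for the end is the classical way to construct Euler tours~\cite{AB51}. Steering
is a form of the allocation arguments of~\cite{DE95a}. Both parts of
Lemma~\ref{lem:facts} are known: part~(a) from~\cite{Aalst00}, and part~(b) as a
variant of the fact that minimal siphons are S-components~\cite{DE95a}.
Jan\v{c}ar et al.~\cite{JBDO26} have recently simplified that part of the theory.
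Like them, we select one place for each set of conflicting transitions and pass
to a top strongly connected component.

For hardness the simplification is smaller. We keep the reduction from Maximum
Independent Set and the shape of the gadgets of~\cite{MEV18}. There, places are
doubled so that it never pays to complete an edge gadget. We show that this is
unnecessary: without the doubling, a short count gives the threshold exactly, as
the number of edges plus the independence number.

Section~\ref{sec:preliminaries} fixes notation. Section~\ref{sec:ct} states the
theorem and proves first membership and then hardness.
Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:preliminaries}

\subsubsection{Petri nets.}
A \emph{net} $N=(P,T,F)$ is a finite directed bipartite graph with \emph{places}
$P$, \emph{transitions} $T$, and arcs $F$. We write $\preset{x}$ and
$\postset{x}$ for the sets of predecessors (\emph{inputs}) and successors
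(\emph{outputs}) of a node $x$, and extend this to sets of nodes by union.
A \emph{marking} is a vector $M \in \N^P$ of token counts. For $Z \subseteq P$,
let $M(Z)=\sum_{p \in Z} M(p)$, and let $M_Z$ be the marking with one token on
each place of $Z$ and none elsewhere.

A transition $t$ is \emph{enabled} if all its inputs are marked. \emph{Firing}
it adds $M_{\postset{t}}-M_{\preset{t}}$ to the marking. These vectors are the
columns of the \emph{incidence matrix} $\mathbf{N}$. So a sequence that fires
each $t$ exactly $X(t)$ times leads from $M$ to $M+\mathbf{N}X$. The
\emph{support} of $X \in \N^T$ is $\supp{X}=\{t \mid X(t)>0\}$.

\subsubsection{Free-choice nets.}
A net is \emph{free-choice} if any two places with a common output have the same
outputs. Equivalently, any two transitions with a common input have the same
inputs. Such transitions are therefore always enabled together.

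\subsubsection{Workflow nets.}
We use the definitions of~\cite{MEV18}. A \emph{workflow net} has sets
$I,O \subseteq P$ with $\preset{I}=\postset{O}=\emptyset$, such that every node
lies on a path from $I$ to $O$. A marking is \emph{reachable} if some firing
sequence leads to it from $M_I$. The net is \emph{sound} if
\begin{itemize}
\item from every reachable marking, some firing sequence leads to $M_O$;
\item $M_O$ is the only reachable marking with at least $|O|$ tokens in $O$; and
\item every transition is enabled at some reachable marking.
\end{itemize}
It is \emph{1-safe} if no reachable marking has two or more tokens on one place.

\section{Concurrency threshold}\label{sec:ct}

A workflow net comes with a set $D \subseteq P$ of \emph{task places}, namely
those of positive duration. The durations themselves play no role.

\begin{definition}
The \emph{concurrency threshold} of a workflow net $N$ is
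\[ \CT(N)=\max\{M(D) \mid M \text{ is reachable}\}. \]
\end{definition}

\begin{theorem}[\cite{MEV18}]\label{thm:main}
The following problem is NP-complete, and remains so for acyclic nets:
\begin{quote}
{\bf Given}: A sound free-choice workflow net $N$ with task places $D$, and a
number $k \leq |T|$.\\
{\bf Decide}: Does $\CT(N) \geq k$ hold?
\end{quote}
\end{theorem}

In Sections~\ref{ssec:steering} and~\ref{ssec:membership}, which prove
membership, $N$ is a fixed sound free-choice workflow net, possibly with cycles.
Section~\ref{ssec:hardness} proves hardness.

\subsection{Tokens can be steered}\label{ssec:steering}

Call a set $Z$ of places \emph{thin} if no transition has two inputs in $Z$.
A \emph{$Z$-path} is a path of $N$ whose places all lie in $Z$. We say that $Z$
is \emph{strongly connected} if there is a $Z$-path between any two of its
places, in both directions.

\begin{lemma}\label{lem:steering}
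Let $Z$ be thin, and let every place of $Z$ have a $Z$-path to $r \in Z$. If some
reachable marking has at least $m$ tokens in $Z$, then some reachable marking
with at least $m$ tokens in $Z$ equals $M_O$ or enables a transition of
$\postset{r}$.
\end{lemma}

\begin{proof}
The \emph{distance} of a token on $z \in Z$ is the length of a shortest $Z$-path
from $z$ to $r$. Choose a reachable marking, and $m$ of its tokens in $Z$, so
that the sum of their distances is as small as possible. Fire a sequence leading
to $M_O$, but stop just before the first transition having an input $z$ that
holds a chosen token. If we never stop, or if $z=r$, we are done.

Otherwise, let $z,t,z'$ be the beginning of a shortest $Z$-path from $z$ to $r$.
By free choice $t$ is enabled, so we fire $t$ instead. As $Z$ is thin, the only
token that $t$ takes from $Z$ is one on $z$, and $t$ puts a token on $z'$.
Choosing this new token in place of a chosen token on $z$ decreases the sum of
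the distances, a contradiction.
\qed
\end{proof}

\begin{lemma}\label{lem:facts}
\begin{itemize}
\item[(a)] $N$ is 1-safe.
\item[(b)] If $Z$ is thin and strongly connected, then
$|\postset{t} \cap Z| \leq 1$ for every $t \in \postset{Z}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Given a place $p$, let $Z$ be the set of places on a shortest path from $p$
to $O$, and let $r$ be the last one. Places with a common output have the same
outputs, and hence the same distance to $O$, so $Z$ is thin. Since
$\postset{r}=\emptyset$, Lemma~\ref{lem:steering} gives
$M(p) \leq M(Z) \leq M_O(Z)=1$ for every reachable $M$.

(b) Let $r$ be the input of $t$ in $Z$, and let $m$ be the largest number of
tokens in $Z$ at a reachable marking. It exists by~(a), and $m \geq 1$ because
$t$ can be enabled. Every place of $Z$ has a path to $t$, so $M_O(Z)=0$. By
Lemma~\ref{lem:steering} and free choice, some reachable marking with $m$ tokens
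in $Z$ enables $t$. Firing $t$ shows that $m-1+|\postset{t} \cap Z| \leq m$.
\qed
\end{proof}

\subsection{Concurrency threshold is in NP}\label{ssec:membership}

If a transition puts a token on a place that ends up empty, then some later
transition must remove it. This evident condition is all that has to be added to
the marking equation.

\begin{definition}
A \emph{certificate} for a marking $M$ consists of a vector $X \in \N^T$ with
$M=M_I+\mathbf{N}X$ and a linear order $<$ on $T$ such that
\begin{itemize}
\item[$(*)$] if $t \in \supp{X}$, $p \in \postset{t}$ and $M(p)=0$, then $t<u$
for some $u \in \supp{X} \cap \postset{p}$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:certificate}
Every reachable marking has a certificate in which all entries of $X$ are smaller
than $2^{|P|}$. Conversely, every marking with a certificate is reachable.
\end{proposition}

\begin{proof}
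Take a shortest firing sequence leading from $M_I$ to $M$. It repeats no marking,
so by Lemma~\ref{lem:facts}(a) its length is below $2^{|P|}$. Let $X$ count its
transitions, and order them by their last occurrences, placing unused
transitions anywhere. Then $(*)$ holds, because $p$ is marked after the last
occurrence of $t$ and is empty at the end.

For the converse, let $(X,<)$ be a certificate for $M$. Start at $M_I$ and apply
the following rule as long as possible:
\begin{quote}
Among the enabled transitions $t$ that have so far fired fewer than $X(t)$
times, fire the smallest.
\end{quote}
We stop at a reachable marking $K$ with an unused remainder $Y \in \N^T$ of $X$.
Thus $M=K+\mathbf{N}Y$, and $K$ enables no transition of $\supp{Y}$. It suffices
to show $Y=0$, so assume $Y \neq 0$.

The sets $\preset{t}$ with $t \in \supp{Y}$ are pairwise equal or disjoint. From
each of the distinct sets select one place that is empty at $K$. By free choice,
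the selected places form a thin set, and every transition of $\supp{Y}$ has
exactly one selected input. Draw an edge $z \to z'$ between selected places if
some transition of $\supp{Y}$ has input $z$ and output $z'$. Let $Z$ be a strongly
connected component of this graph that no edge enters from outside. Then $Z$ is
thin and strongly connected, $K(Z)=0$, and every transition of $\supp{Y}$ with an
output in $Z$ belongs to $U=\supp{Y} \cap \postset{Z}$. Summing
$M=K+\mathbf{N}Y$ over $Z$ therefore gives
\[
0 \;\leq\; M(Z) \;=\; \sum_{t \in U} Y(t)\,\bigl(|\postset{t} \cap Z|-1\bigr).
\]
By Lemma~\ref{lem:facts}(b) no summand is positive, so all of them vanish. Hence
$M(Z)=0$, and every transition of $U$ has an output in $Z$.

Now let $t$ be the largest transition of $\supp{X} \cap \postset{Z}$. Its input
in $Z$ was selected from $\preset{t'}$ for some $t' \in \supp{Y}$, and
$t' \leq t$. If $t'<t$, then $t$ never fired, since the rule would always have
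preferred $t'$. So in either case $t \in U$, and $t$ has an output $p \in Z$. As
$M(p)=0$, condition $(*)$ yields a transition of $\supp{X} \cap \postset{Z}$
larger than $t$, a contradiction.
\qed
\end{proof}

Membership in NP follows. Guess an order $<$ and a vector $X$ whose entries have
at most $|P|$ bits, compute $M=M_I+\mathbf{N}X$, and check $M \geq 0$,
condition~$(*)$, and $M(D) \geq k$. The greedy rule appears only in the proof;
the algorithm never runs it.

\subsection{Concurrency threshold is NP-hard for acyclic nets}
\label{ssec:hardness}

Let $\alpha(G)$ be the largest size of an independent set of a graph $G$. We
reduce from the following NP-complete problem~\cite{Karp72}:
\begin{quote}
{\bf Given}: A graph $G=(V,E)$, and a number $k \leq |V|$.\\
{\bf Decide}: Does $\alpha(G) \geq k$ hold?
\end{quote}
Deleting an isolated vertex lowers $\alpha$ by exactly one, so we may assume that
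$G$ has none.

The net $N_G$ has the following transitions, for every vertex $v$ and every edge
$e=\{u,v\}$ containing it, together with the places they mention
(see Fig.~\ref{fig:gadget}):
\[
\begin{array}{l@{\qquad}r@{\;\longrightarrow\;}l}
\tdelay_{e,v}:   & \{\pin_e\}                    & \{\pwait_{e,v},\ \pready_{e,u}\},\\[2pt]
\trelease_{e,v}: & \{\pwait_{e,v}\}              & \{\pready_{e,v}\},\\[2pt]
\tjoin_v:        & \{\pready_{f,v} \mid v \in f \in E\} & \{\pout_v\}.
\end{array}
\]
The set $I$ consists of the places $\pin_e$, and $O$ of the places $\pout_v$. The
task places are the places $\pwait_{e,v}$ and $\pout_v$. Intuitively, each edge
serves one endpoint at once, and executes a task before it serves the other.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,
  pl/.style={circle,draw,minimum size=5mm,inner sep=0pt},
  task/.style={pl,fill=black!25},
  tr/.style={rectangle,draw,minimum size=3.5mm,inner sep=0pt}]
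\node[pl,label={left:$\pin_e$}] (i) at (0,0) {};
\foreach \w/\y/\side in {u/0.8/above, v/-0.8/below} {
  \node[tr,label={\side:$\tdelay_{e,\w}$}]   (d\w) at (1.2,\y) {};
  \node[task,label={\side:$\pwait_{e,\w}$}]  (w\w) at (2.8,\y) {};
  \node[tr,label={\side:$\trelease_{e,\w}$}] (r\w) at (4.4,\y) {};
  \node[pl,label={\side:$\pready_{e,\w}$}]   (b\w) at (6.1,\y) {};
  \node[tr,label={\side:$\tjoin_{\w}$}]      (j\w) at (7.8,\y) {};
  \node[task,label={\side:$\pout_{\w}$}]     (o\w) at (9.2,\y) {};
  \draw[->] (i) -- (d\w);
  \draw[->] (d\w) -- (w\w);
  \draw[->] (w\w) -- (r\w);
  \draw[->] (r\w) -- (b\w);
  \draw[->] (b\w) -- (j\w);
  \draw[->] (j\w) -- (o\w);
}
\draw[->] (du) -- (bv);
\draw[->] (dv) -- (bu);
\draw[->,dashed] (7.0,0.2) -- (ju);
\draw[->,dashed] (7.0,-0.2) -- (jv);
\end{tikzpicture}
\caption{The part of $N_G$ for an edge $e=\{u,v\}$, following~\cite{MEV18}. Task
places are grey. Dashed arcs come from the other edges at $u$ and $v$.}
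\label{fig:gadget}
\end{figure}

\begin{proposition}\label{prop:reduction}
$N_G$ is an acyclic, sound free-choice workflow net, and
$\CT(N_G)=|E|+\alpha(G)$.
\end{proposition}

\begin{proof}
The net is acyclic, and every node lies on a path from some $\pin_e$ to some
$\pout_v$. It is free-choice because only the places $\pin_e$ have several
outputs, and these outputs have no other input.

In any firing sequence, each edge $e$ executes a prefix of
$\tdelay_{e,v}\,\trelease_{e,v}$ for one of its endpoints $v$. The complete pair
delivers one token to each of the two $\pready$ places of $e$. So every join
fires at most once, and we can always reach $M_O$ by completing all edges and
then firing the remaining joins. Every transition occurs in some such sequence.
If $O$ holds at least $|O|$ tokens, then all joins have fired, so all edges are
complete and the marking is $M_O$. Thus $N_G$ is sound.

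Let $S$ be a maximum independent set. Let every edge delay an endpoint outside
$S$. This enables $\tjoin_v$ for all $v \in S$, and after firing these joins
$|E|+\alpha(G)$ task places are marked.

Conversely, let $M$ be reachable, let $S=\{v \mid M(\pout_v)=1\}$, and let $e(S)$
be the number of edges with both endpoints in $S$. Each edge has at most one
token on its $\pwait$ places. It has none if both endpoints are in $S$, since it
is then complete. Hence
\[ M(D) \;\leq\; |E|-e(S)+|S| \;\leq\; |E|+\alpha(G), \]
because deleting from $S$ one endpoint of each of these $e(S)$ edges leaves an
independent set.
\qed
\end{proof}

The net $N_G$ can be built in polynomial time, and $\alpha(G) \geq k$ holds if
and only if $\CT(N_G) \geq |E|+k$. Moreover, $|E|+k \leq 4|E|+|V|=|T|$. This
completes the proof of Theorem~\ref{thm:main}. The Appendix shows that hardness
persists if every place is required to be a task place.

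\section{Conclusion}\label{sec:conclusion}

We have reproved the NP-completeness theorem of~\cite{MEV18} without the Shortest
Sequence Theorem, the passage to live and bounded systems, or the decomposition
into S-components. The argument does not recover the cubic bound on the length of
firing sequences, which the theorem does not require. It does explain why the
integer program of~\cite{MEV18} can overestimate the threshold of a sound
free-choice net with cycles: the solutions of the marking equation that describe
unreachable markings admit no order satisfying $(*)$. Restricted to the solutions
that do admit one, the program is exact.

\appendix
\section*{Appendix}

The following variant is not needed for Theorem~\ref{thm:main}.

\begin{proposition}
The problem of Theorem~\ref{thm:main} is NP-hard even for acyclic nets with
$D=P$.
\end{proposition}

\begin{proof}
In $N_G$, replace each $\pwait_{e,v}$ by two copies and each $\pout_v$ by
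$\deg(v)+1$ copies, with the same inputs and outputs as the original. All copies
of $\pout_v$ belong to $O$. The firing sequences do not change, and the net
remains acyclic, sound and free-choice.

Initially there are $|E|$ tokens. A $\tdelay$ transition now adds two, a
$\trelease$ transition removes one, and a join adds one. If $S$ is the set of
vertices whose join has fired, then the $e(S)$ edges inside $S$ have been
released. So there are at most $3|E|-e(S)+|S| \leq 3|E|+\alpha(G)$ tokens. The
sequence built from a maximum independent set in the proof of
Proposition~\ref{prop:reduction} attains this bound. Hence $\alpha(G) \geq k$ if
and only if the threshold is at least $3|E|+k$, and this number is at most $|T|$.
\qed
\end{proof}

\end{document}
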